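\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{mthm}{Theorem}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uD}{\underline{D}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}

\title[A direct proof of the variational open image theorem]{A direct proof of the variational open image theorem in positive characteristic}
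\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip.5em

\begin{abstract}
This note gives a direct proof of a theorem of B\"ockle, Gajda and Petersen, and of Cadoret: in a smooth proper family over an infinite finitely generated field of positive characteristic, a closed point that is Galois generic for one prime has open adelic image. One invariant tensor replaces the maximality theorems used so far, and an argument with fourth powers replaces the theory of finite groups of Lie type.
\end{abstract}

\maketitle

\section*{Introduction}
Fix a prime $p$, an infinite finitely generated extension $k$ of $\Ff_p$ and an integer $j\ge0$. Consider a smooth proper morphism $\XX\to S$ whose base is a smooth geometrically connected $k$-variety of dimension at least one. For each prime $\ell\neq p$, the group $\pi_1(S)$ acts on the $j$-th cohomology group $V_\ell$ of the geometric generic fibre with coefficients in $\Qq_\ell$. Call this representation $\rho_\ell$, and put
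$$\rho=(\rho_\ell)_\ell\colon \pi_1(S)\to\prod_{\ell\ne p}\GL(V_\ell).$$
A closed point $s$ gives a map $\Gal(k(s))\to\pi_1(S)$, unique up to conjugation, and hence representations $\rho_{\ell,s}$ and $\rho_s$ of $\Gal(k(s))$. Write $\uG(\tau)$ for the identity component of the Zariski closure of the image of an $\ell$-adic representation $\tau$, and set
$$S^\gen(\rho_\ell)=\{s\in S\text{ closed}:\ \uG(\rho_{\ell,s})=\uG(\rho_\ell)\}.$$
The purpose of this note is a simpler proof of the main theorem of \cite{var}.

\begin{mthm}\label{main} (see Lemma \ref{dense}, Theorem \ref{arith}, Corollary \ref{last})
\begin{enumerate}
\item[(a)] The set $S^\gen(\rho_\ell)$ is the same for all $\ell\ne p$. Denote it by $S^\gen(\XX/S)$.
\item[(b)] This set is Zariski dense in $S$, hence infinite.
\item[(c)] If $s\in S^\gen(\XX/S)$, then $\rho_s(\Gal(k(s)))$ is an open subgroup of $\rho(\pi_1(S))$.
\end{enumerate}
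\end{mthm}

B\"ockle, Gajda and Petersen \cite{var}, and independently Cadoret \cite{cad}, deduce (c) from the maximality results of Cadoret, Hui and Tamagawa \cite{cht}. These describe the Zariski closure of the geometric monodromy group over $\Zz_\ell$ and locate the monodromy group inside it. A later proof of maximality \cite{bgp2} uses the Langlands correspondence. To pass from single primes to the adelic image, \cite{var} also invokes the independence theorem of \cite{bgp} and \cite{ct}, which rests on the theory of finite simple groups of Lie type.

None of these results is assumed here. Instead of determining the two monodromy groups, we compare them with each other. Modulo $\ell$, the smaller group has bounded index in the stabilizer of one tensor. This tensor lifts to an invariant of the larger group, and the binomial theorem then bounds the index of the two $\ell$-adic groups (Proposition \ref{index}). Different primes are separated by asking whether an element of order $\ell$ is conjugate to its fourth power (Proposition \ref{indep}). These two propositions are the contribution of this note. They remove group schemes over $\Zz_\ell$, semisimplicity modulo $\ell$ and groups of Lie type from the proof. Moreover, the reduction modulo $\ell$ has to be studied only for the smaller group, which can be taken to come from a curve. So ramification theory and class field theory are needed only in dimension one. Part (a) becomes a consequence of adelic openness.

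The remaining steps follow known ideas, and we prove them in the form needed. Proposition \ref{lift} and its proof by weights are a special case of \cite[Thm.~1.3]{cht}, and the idea of combining it with Nori's theory comes from \cite[Thm.~7.3]{cht}. Lemma \ref{nori}(a) is a version of Nori's theorem \cite{nori}, proved by ultraproducts in the spirit of Hrushovski and Pillay \cite{hp}. Raising lifts of unipotent elements to the $\ell$-th power is a device of Serre \cite[IV.3.4]{serre-ab}; see also Larsen \cite{larsen}. Proposition \ref{plus} is known from \cite{bgp} and \cite{ct}, and its proof adapts \cite{serre-ind}. Corollary \ref{lfun}(a) follows Larsen and Pink \cite{lp}. Corollary \ref{derived}(a) and Serre's Lemma \ref{dense} are proved as in \cite{var}.

\section*{Notation}
Put $\Ff=\ol{\Ff}_p$. The letter $\ell$ denotes a prime different from $p$. An \emph{$\Ff$-variety} is always smooth, connected, affine and of positive dimension, and a \emph{curve} is an $\Ff$-variety of dimension one. \emph{Covers} are connected, finite and \'etale.

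A \emph{family} is a smooth proper morphism $Y\to U$ to an $\Ff$-variety. It has a \emph{model} $Y_0\to U_0$ over some finite field $\Ff_q\subset\Ff$, whose geometric Frobenius we call $\Fr$. Let $T_\ell$ be the $j$-th $\Zz_\ell$-cohomology of a geometric fibre, modulo torsion, and let $V_\ell=T_\ell\otimes\Qq_\ell$. The rank $n$ of $T_\ell$ does not depend on $\ell$ (Theorem \ref{deligne}), and we may assume $n\geq1$. A choice of bases gives $\rho_\ell\colon\pi_1(U_0)\to\GL_n(\Zz_\ell)$ and $\rho=(\rho_\ell)_\ell$. The same letters are used after pulling back the family.

For $H\subset\GL_n(\Zz_\ell)$, the image in $\GL_n(\Ff_\ell)$ is written $\ol H$. For $\Gamma\subset\GL_n(\Ff_\ell)$, the subgroup generated by the unipotent elements of $\Gamma$ is written $\Gamma^+$. Generation of profinite groups is meant topologically. Recall that a finitely generated profinite group has only finitely many open subgroups of a given index.

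\section{Preliminaries}
We first state the results from \'etale cohomology and class field theory on which the proof rests, and draw three consequences.

\begin{thm}\label{deligne} (Deligne \cite[3.3.9, 3.3.4, 3.4.1(iii), 1.3.9]{weil2})
\begin{enumerate}
\item[(a)] If $X$ is smooth and proper over $\Ff_q$, then the characteristic polynomial of $\Fr$ on $H^w(X_\Ff,\Qq_\ell)$ lies in $\Zz[t]$, does not depend on $\ell$, and has roots of absolute value $q^{w/2}$.
\item[(b)] If a lisse $\Qq_\ell$-sheaf $E$ on $U_0$ is pure of weight $w$, then $H^i_c(U,E)$ has weights $\le w+i$.
\item[(c)] For a family $Y\to U$, the group $\uG(\rho_\ell|\pi_1(U))$ is semisimple. In particular, $\pi_1(U)$ acts semisimply on all spaces $V_\ell^{a,b}:=V_\ell^{\otimes a}\otimes (V_\ell^\vee)^{\otimes b}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{djg} (de Jong \cite[Thm.~4.1]{dj}, Gabber \cite{gabber})
\begin{enumerate}
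\item[(a)] If $X$ is integral, separated and of finite type over $\Ff$, then there is a proper surjective generically finite morphism $X'\to X$, where $X'$ is the complement of a strict normal crossings divisor in a smooth connected projective $\Ff$-scheme.
\item[(b)] If $X$ is smooth and projective over $\Ff$, then $H^*(X,\Zz_\ell)$ is torsion free for $\ell\gg0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{curves} (see \cite{raynaud}, \cite[XIII.2.12]{sga1}, \cite[Ch.~VI]{serre-cft})
Let $C$ be a curve of genus $g$ with $r$ points at infinity, and let $C_0$ be a model of $C$ over a finite field.
\begin{enumerate}
\item[(a)] A lisse $\Qq_\ell$-sheaf $E$ of rank $n$ on $C$ is tame if and only if $\chi_c(C,E)=n(2-2g-r)$.
\item[(b)] The tame fundamental group of $C$ can be generated by $2g+r$ elements.
\item[(c)] The image of $\pi_1(C)$ in the abelianized tame fundamental group of $C_0$ is finite.
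\end{enumerate}
\end{thm}

\begin{coro}\label{lfun} Let $Y\to U$ be a family.
\begin{enumerate}
\item[(a)] The dimension of the space of $\pi_1(U)$-invariants in $V_\ell^{a,b}$ does not depend on $\ell$.
\item[(b)] If $U$ is a curve and $\rho_{\ell_0}(\pi_1(U))$ is pro-$\ell_0$ for one prime $\ell_0\ne p$, then all $\rho_\ell$ are tame.
\end{enumerate}
\end{coro}

\begin{proof}
By the trace formula, the $L$-function of $V_\ell^{a,b}$ on $U_0$ is
$$\prod_i\det(1-t\Fr\mid H^i_c(U,V_\ell^{a,b}))^{(-1)^{i+1}}.$$
It does not depend on $\ell$, by Theorem \ref{deligne}(a). Put $d=\dim U$ and $w=j(a-b)$. The group $H_c^{2d}$ is the $(-d)$-th Tate twist of the space of coinvariants. It is pure of weight $w+2d$, and all other $H^i_c$ have smaller weights. Its dimension is therefore the number of poles on the circle $|t|=q^{-d-w/2}$, counted with multiplicity. By semisimplicity this proves (a).

The degree of the $L$-function of $V_\ell$ is $-\chi_c(U,V_\ell)$. In (b) the representation $\rho_{\ell_0}$ is tame, so Theorem \ref{curves}(a) gives the claim.
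\end{proof}

\begin{coro}\label{derived} Let $Y\to U$ be a family with a model over $U_0$, and put $\uD=\uG(\rho_\ell|\pi_1(U))$.
\begin{enumerate}
\item[(a)] The derived group of $\uG(\rho_\ell|\pi_1(U_0))$ is $\uD$.
\item[(b)] The group $\rho_\ell(\pi_1(U))$ is open in the group of $\Qq_\ell$-points of its Zariski closure.
\end{enumerate}
\end{coro}

\begin{proof}
Since $\pi_1(U_0)/\pi_1(U)$ is abelian, $\uD$ contains the derived group. Equality holds because $\uD$ is perfect. For (b), the Lie algebra of the $\ell$-adic Lie group $\rho_\ell(\pi_1(U))$ is an ideal of the semisimple algebra $\Lie\uD$, by Zariski density. The complementary ideal is centralized by an open subgroup of $\rho_\ell(\pi_1(U))$, hence by $\uD$. So it is zero.
\end{proof}

\begin{coro}\label{weights} Let $X$ be a smooth separated $\Ff$-scheme of finite type with a model over $\Ff_q$, and let $w\ge0$.
\begin{enumerate}
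\item[(a)] If $X$ is proper, then $H^w(X,\Zz_\ell)$ is torsion free for $\ell\gg0$.
\item[(b)] After enlarging $\Ff_q$, there is a monic $Q\in\Zz[t]$, with all roots of absolute value $\ge q^{w/2}$, such that $Q(\Fr)$ kills $H^w(X,\Zz_\ell)$ for $\ell\gg0$.
\end{enumerate}
\end{coro}

\begin{proof}
We may assume that $X$ is connected. Take $\pi\colon X'\to X$ as in Theorem \ref{djg}(a). Since $\pi_*\pi^*=\deg\pi$, the map $\pi^*$ is injective on cohomology for $\ell\gg0$. So we may replace $X$ by $X'$, and (a) follows from Theorem \ref{djg}(b).

Let $D_0$ be the given compactification of $X$, and let $D_a$ be the disjoint union of the $a$-fold intersections of boundary components. Enlarge $\Ff_q$ so that everything is defined over it. The Leray spectral sequence of $X\subset D_0$ filters $H^w(X,\Zz_\ell)$ by subquotients of the groups $H^{w-a}(D_a,\Zz_\ell)(-a)$, $0\le a\le w$. For $\ell\gg0$ these groups are torsion free, so each is killed by its characteristic polynomial of Frobenius. That polynomial lies in $\Zz[t]$, does not depend on $\ell$, and has roots of absolute value $q^{(w+a)/2}$. Let $Q$ be the product over all $a$.
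\end{proof}

\section{Galois generic points and curves}
A compact subgroup $G$ of $\GL_n(\Qq_\ell)$ has an open normal subgroup $\Phi(G)$, its Frattini subgroup, such that no proper closed subgroup of $G$ maps onto $G/\Phi(G)$; see \cite[\S10.6]{serre-mw}. We combine this fact with the theorems of Hilbert and Bertini.

\begin{lemm}\label{dense} (Serre) Every nonempty open subset of $S$ meets $S^\gen(\rho_\ell)$.
\end{lemm}

\begin{proof}
Put $G=\rho_\ell(\pi_1(S))$. The given subset contains an open $S_1$ that is finite \'etale over a nonempty open $B\subset\Aa^d_k$. Let $S'\to S_1$ be the Galois cover with group $G/\Phi(G)$. The field $k$ is Hilbertian \cite[Thm.~13.4.2]{fj}, so the fibre of $S'$ over some point of $B(k)$ is connected. If $s\in S_1$ lies above this point, then $\Gal(k(s))$ maps onto $G/\Phi(G)$, hence onto $G$.
\end{proof}

\begin{lemm}\label{bertini} Let $Y\to U$ be a family and $\ell_0\neq p$ a prime.
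\begin{enumerate}
\item[(a)] There is a curve $C\subset U$ with $\rho_{\ell_0}(\pi_1(C))=\rho_{\ell_0}(\pi_1(U))$.
\item[(b)] The group $\rho(\pi_1(U))$ is finitely generated.
\end{enumerate}
\end{lemm}

\begin{proof}
Embed $U$ as a closed subvariety of degree $\delta$ in an affine space. By Bertini's theorem \cite[Thm.~6.3]{jou}, a general one-dimensional linear section $C$ of $U$ is smooth and has irreducible preimage in a given cover of $U$. So for each finite quotient of $\pi_1(U)$ there is such a $C$ for which $\pi_1(C)$ maps onto that quotient. The Frattini quotient of $\rho_{\ell_0}(\pi_1(U))$ gives (a).

For (b) we may first pass to a cover and assume that $\rho_{\ell_0}(\pi_1(U))$ is pro-$\ell_0$. Then $\rho$ is tame on each $C$, by Corollary \ref{lfun}(b). Having degree at most $\delta$, the curve $C$ has genus at most $\delta^2$ and at most $\delta$ points at infinity. By Theorem \ref{curves}(b), every finite quotient of $\rho(\pi_1(U))$ can be generated by $2\delta^2+\delta$ elements. The same then holds for the group itself.
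\end{proof}

\section{Linear groups in large characteristic}
This section is pure group theory. We shall use two elementary remarks.
\begin{enumerate}
\item[(R1)] A subgroup of index $<\ell$ in a finite group contains every element of $\ell$-power order, because such an element acts trivially on the cosets.
\item[(R2)] If $g\in\GL_n(\Ff_\ell)$ normalizes an abelian subgroup $A$ of order prime to $\ell$, then $g^{n!}$ centralizes $A$. Indeed, $g$ permutes the at most $n$ characters of $A$ occurring in $\ol\Ff_\ell^{\,n}$, and these separate the elements of $A$.
\end{enumerate}
For a ring $R$ put $W_m(R)=\bigoplus_{i=0}^m((R^n)^{\otimes i})^{\oplus m}$. The group $\GL_n(R)$ acts on this module, and so does its Lie algebra $M_n(R)$; the latter action is written $x\cdot v$. For $\ell>n$, logarithms of unipotent matrices and exponentials of nilpotent matrices over $\Ff_\ell$ are defined by the terms of degree $<n$ of the usual series.

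\begin{lemm}\label{nori}
There is an integer $m\ge 2n$, depending only on $n$, such that the following holds for every prime $\ell>m$ and every subgroup $\Gamma=\Gamma^+$ of $\GL_n(\Ff_\ell)$.
\begin{enumerate}
\item[(a)] There is a vector $v\in W_m(\Ff_\ell)$ such that $\Gamma$ is a subgroup of index $\le m$ in the stabilizer of $v$, and every $x\in M_n(\Ff_\ell)$ with $x\cdot v=0$ is a sum of logarithms of unipotent elements of $\Gamma$.
\item[(b)] If $\Gamma$ acts semisimply on $\Ff_\ell^n$, then every unipotent $u\in\Gamma$ is conjugate to $u^4$ in $\Gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Otherwise choose a counterexample $(\ell_m,\Gamma_m)$ for every $m\ge2n$. Let $\fn_m$ be the set of logarithms of unipotent elements of $\Gamma_m$. Fix a non-principal ultrafilter, to which ``almost all $m$'' refers. The ultraproduct $\Omega$ of the fields $\Ff_{\ell_m}$ has characteristic zero. Let $\Gamma\subset\GL_n(\Omega)$ and $\fn\subset M_n(\Omega)$ be the ultraproducts of the $\Gamma_m$ and of the $\fn_m$. By \L o\'s's theorem, a first-order statement holds for $(\Omega,\Gamma,\fn)$ if and only if it holds for almost all $m$.

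For $x\in\fn$ the group $\exp(\Omega x)$ lies in $\Gamma$ and so normalizes $\fn$. These one-parameter groups generate a connected algebraic group $\ul\Gamma\subset\GL_{n,\Omega}$ without nontrivial characters, and $\ul\Gamma$ normalizes the span $\fh$ of $\fn$. In characteristic zero, $\Lie\ul\Gamma$ is spanned by the $\ul\Gamma$-conjugates of the Lie algebras of the generating groups \cite[\S7]{borel}. Hence $\Lie\ul\Gamma=\fh$. Put $d=\dim\fh$.

By Chevalley's theorem \cite[5.1]{borel}, $\ul\Gamma$ is the stabilizer of a line $\Omega v$ in a representation of $\GL_n$. After a twist by a power of the determinant, this representation is polynomial and embeds in some $W_r(\Omega)$ with $r\geq 1$. As $\ul\Gamma$ has no characters, it is the stabilizer of $v$, and $\fh=\{x:x\cdot v=0\}$. Write $v=(v_m)$. For almost all $m$, the vector $v_m$ is fixed by the unipotent elements of $\Gamma_m$, hence by $\Gamma_m$, and the space $\{x:x\cdot v_m=0\}$ has a basis $x_1,\dots,x_d\in\fn_m$.

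It remains to bound the index in (a). Write $\ell=\ell_m$. The stabilizer of $v_m$ in $\GL_n$ has a $d$-dimensional Lie algebra, so its dimension is at most $d$. It is defined by equations of degree $\le r$, so by B\'ezout's inequality it has at most $r^{n^2}\ell^d$ points over $\Ff_\ell$. On the other hand, the map
$$(t_1,\dots,t_d)\mapsto\exp(t_1x_1)\cdots\exp(t_dx_d)$$
sends $\Ff_\ell^d$ into $\Gamma_m$, has degree $\le nd$, and has injective differential at $0$. Some $d\times d$ minor of its Jacobian is thus a nonzero polynomial of bounded degree. For large $\ell$ it is nonzero on at least half of $\Ff_\ell^d$. These points are isolated in their fibres, and by B\'ezout a fibre has at most $(nd)^d$ isolated points. So $|\Gamma_m|\ge \ell^d/(2(nd)^d)$. The index is therefore bounded independently of $m$, and (a) holds for almost all $m$.

For (b) we may assume that almost all $\Gamma_m$ act semisimply. Then every $\fn$-stable subspace of $\Omega^n$ has an $\fn$-stable complement. So $\ul\Gamma$ is reductive, and being generated by unipotent groups it is semisimple. By the Jacobson--Morozov theorem \cite[VIII, \S11.2]{bourbaki}, each nonzero $x\in\fn$ belongs to an $\mathfrak{sl}_2$-triple in $\fh$. This gives a homomorphism $\SL_2\to\ul\Gamma$ over $\Omega$ sending $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ to $u=\exp x$. By the index bound and (R1), $\Gamma$ contains every unipotent element that fixes $v$. Hence it contains the image of $\SL_2(\Omega)$. The image of $\mathrm{diag}(2,\frac12)$ conjugates $u$ to $u^4$. So (b) also holds for almost all $m$, a contradiction.
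\end{proof}

From now on $m$ denotes the integer of Lemma \ref{nori}.

\begin{prop}\label{index}
Let $\ell>m$, and let $H\subset G$ be closed subgroups of $\GL_n(\Zz_\ell)$ with $\ol H=\ol H^+$. Suppose that every $\ol H$-invariant in $W_m(\Ff_\ell)$ lifts to a $G$-invariant in $W_m(\Zz_\ell)$. Then $[G:H]\le m$.
\end{prop}

\begin{proof}
Take $v$ as in Lemma \ref{nori}(a) for $\Gamma=\ol H$, and lift it to a $G$-invariant $\tilde v$. Then $\ol G$ fixes $v$, so $[\ol G:\ol H]\le m$. It suffices to show that $H$ contains every $g\in G$ with $g\equiv1\bmod\ell$.

Let $h=1+y\in H$ lift a unipotent element $u\in\ol H$. Then $y^n\equiv0\bmod\ell$, and so $y^\ell\equiv0\bmod\ell^2$ because $\ell>2n$. For $0<i<\ell$ we have $\binom{\ell}{i}\equiv(-1)^{i-1}\ell/i\bmod \ell^2$. The binomial theorem now gives the case $r=1$ of
\begin{equation}\label{power}
h^{\ell^r}\equiv1+\ell^r\log u\pmod{\ell^{r+1}}\qquad(r\ge1),
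\end{equation}
and the general case follows by taking $\ell$-th powers.

Let $g=1+\ell^rx\in G$ with $r\ge1$. Reading $g\tilde v=\tilde v$ modulo $\ell^{r+1}$ gives $\bar x\cdot v=0$. So $\bar x$ is a sum of logarithms of unipotent elements of $\ol H$. By \eqref{power}, there is $h'\in H$ with $h'^{-1}g\equiv1\bmod\ell^{r+1}$. Repeating this step shows that $g$ is a limit of elements of $H$, and so $g\in H$.
\end{proof}

\begin{prop}\label{indep}
Let $H$ be a closed subgroup of $\prod_\ell\GL_n(\Zz_\ell)$ with projections $H_\ell$. If $\ol H_\ell=\ol H_\ell^+$ for $\ell\gg0$, then $H$ is open in $\prod_\ell H_\ell$.
\end{prop}

\begin{proof}
Choose $b\ge\max(m,4^{n!})$ such that the hypothesis holds for all $\ell>b$. For these $\ell$, the group $H_\ell$ is generated by its Sylow pro-$\ell$ subgroups.

Suppose that $H_\ell$ and $H_{\ell'}$ have a common finite simple quotient $\Sigma$, where $\ell,\ell'>b$ are distinct. Its order is divisible by $\ell\ell'$, so it is not abelian. Hence $\Sigma$ is a quotient of $\ol H_{\ell'}$, and also of the image of $H_\ell$ acting on the semisimplification of $\Ff_\ell^n$. By Lemma \ref{nori}(b), some $z\in\Sigma$ of order $\ell$ is conjugate to $z^4$.

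Let $A$ be a Sylow $\ell$-subgroup of the preimage of $\langle z\rangle$ in $\ol H_{\ell'}$. It maps onto $\langle z\rangle$. It is abelian, because it acts semisimply on $\ol\Ff_{\ell'}^{\,n}$ and the degrees of the constituents are powers of $\ell>n$. By the conjugacy of Sylow subgroups, some element of $\ol H_{\ell'}$ normalizes $A$ and induces $z\mapsto z^4$. Now (R2) shows that $\ell$ divides $4^{n!}-1$, contradicting $\ell>b$.

So no two of the groups $H_\ell$ with $\ell>b$ have a common finite simple quotient. By Goursat's lemma (see \cite[Lemme 2]{serre-ind}), $H$ maps onto $\prod_{\ell>b}H_\ell$.

Choose $c\ge b$ such that no prime $\ell>c$ divides $\prod_{\ell'\le b}|\ol H_{\ell'}|$. For $\ell>c$, consider the elements of $H$ whose components at all primes $\ell'>b$, $\ell'\neq\ell$, are trivial. They form a group that maps onto $H_\ell$. Its Sylow pro-$\ell$ subgroups have trivial components at the primes $\le b$ too, so they lie in the factor $H_\ell$ and generate it. Hence $H=H'\times\prod_{\ell>c}H_\ell$ with $H'\subset\prod_{\ell\le c}H_\ell$. Finally, the elements of $H'$ congruent to $1$ modulo each $\ell\le c$ form an open pronilpotent subgroup. It is the product of its Sylow subgroups, and these are open in the respective $H_\ell$.
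\end{proof}

The last lemma uses Jordan's theorem: a subgroup of $\GL_n(\Ff_\ell)$ of order prime to $\ell$ has an abelian normal subgroup of index at most $J$, where $J$ depends only on $n$ \cite[Thm.~3$'$]{serre-ind}.

\begin{lemm}\label{jordan}
Let $N$ be a normal subgroup of $\Gamma\subset\GL_n(\Ff_\ell)$ with $\Gamma/N$ cyclic. Then $\Gamma/N^+$ has an abelian subgroup whose index is bounded in terms of $n$.
\end{lemm}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $N$, and let $L$ be a complement to $P$ in its normalizer in $N$. By the theorems of Sylow and Schur--Zassenhaus, such pairs $(P,L)$ exist and are all conjugate under $N$. So some $\varphi\in\Gamma$ generates $\Gamma/N$ and normalizes $L$. The Frattini argument gives $N=N^+L$, and therefore $L\langle\varphi\rangle$ maps onto $\Gamma/N^+$.

Let $A$ be an abelian normal subgroup of $L$ of index $\le J$. Being diagonalizable, it can be generated by $n$ elements. Put $e=J!$. The $e$-th powers in $L$ generate a characteristic subgroup $B$ with $A^e\subset B\subset A$, so $[L:B]\le Je^n$. By (R2), the group $B\langle\varphi^{n!}\rangle$ is abelian. Its index in $L\langle\varphi\rangle$ is at most $n!Je^n$.
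\end{proof}

\section{Monodromy modulo $\ell$ over a curve}
In this section $f\colon Y\to C$ is a family over a curve.

\begin{prop}\label{plus}
After replacing $C$ by a cover, the groups $H_\ell=\rho_\ell(\pi_1(C))$ satisfy $\ol H_\ell=\ol H_\ell^+$ for $\ell\gg0$.
\end{prop}

\begin{proof}
Choose a model, and let $N_\ell\subset\Gamma_\ell$ be the images of $\pi_1(C)\subset\pi_1(C_0)$ in $\GL_n(\Ff_\ell)$. The group $\rho(\pi_1(C_0))$ is finitely generated, by Lemma \ref{bertini}(b) and because $\pi_1(C_0)/\pi_1(C)\cong\hat\Zz$. So Lemma \ref{jordan} gives a cover $C_0'\to C_0$ such that $\pi_1(C_0')$ has abelian image in $\prod_\ell\Gamma_\ell/N_\ell^+$. By Corollary \ref{lfun}(b) we may also assume that $\rho$ is tame on $C_0'$.

By Theorem \ref{curves}(c), some open subgroup $\Pi$ of $\pi_1(C)$ then has trivial image in this product. For $\ell>[\pi_1(C):\Pi]$, the image of $\Pi$ in $N_\ell$ is exactly $N_\ell^+$, by (R1). Take the cover defined by $\Pi$.
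\end{proof}

\begin{prop}\label{lift} (Cadoret, Hui and Tamagawa)
Let $i\ge0$. For $\ell\gg0$, every $\pi_1(C)$-invariant in $T_\ell^{\otimes i}/\ell$ lifts to a $\pi_1(C)$-invariant in $T_\ell^{\otimes i}$.
\end{prop}

\begin{proof}
Regard $M=T_\ell^{\otimes i}$ as a lisse sheaf on a model $C_0$ with a rational point $c$, and put $w=ij$. We must show that the $\Fr$-equivariant connecting map
$$\partial\colon H^0(C,M/\ell)\to H^1(C,M)$$
is zero. Let $g\colon X\to C$ be the $i$-fold fibre power of $f$. For $\ell\gg0$, the sheaf $M$ is a direct summand of $R^wg_*\Zz_\ell$, by Corollary \ref{weights}(a) and the K\"unneth formula. The affine curve $C$ has cohomological dimension at most one, so the Leray spectral sequence gives
$$H^1(C,M)\subset H^1(C,R^wg_*\Zz_\ell)\subset H^{w+1}(X,\Zz_\ell).$$
Enlarge $\Ff_q$ as in Corollary \ref{weights}(b). For $\ell\gg0$, the target of $\partial$ is then killed by $Q(\Fr)$, where $Q\in\Zz[t]$ does not depend on $\ell$ and has roots of absolute value $\ge q^{(w+1)/2}$.

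The source of $\partial$ embeds in the stalk of $M/\ell$ at $c$. It is therefore killed by $P(\Fr)$, where $P$ is the characteristic polynomial of $\Fr$ on the stalk of $M$. By Theorem \ref{deligne}(a), $P$ lies in $\Zz[t]$, does not depend on $\ell$, and has roots of absolute value $q^{w/2}$.

The image of $\partial$ is thus killed by the resultant of $P$ and $Q$, which is a fixed nonzero integer. It is also killed by $\ell$, so it vanishes for $\ell\gg0$.
\end{proof}

\section{Adelic openness}

\begin{thm}\label{geom}
Let $Y\to U$ be a family and $Z\to U$ a morphism of $\Ff$-varieties. Suppose that $\uG(\rho_{\ell_0}|\pi_1(Z))=\uG(\rho_{\ell_0}|\pi_1(U))$ for one prime $\ell_0\ne p$. Then $\rho(\pi_1(Z))$ is open in $\rho(\pi_1(U))$.
\end{thm}

\begin{proof}
By Lemma \ref{bertini}(a) we may assume that $Z$ is a curve. Put $H=\rho(\pi_1(Z))$ and $G=\rho(\pi_1(U))$, with projections $H_\ell\subset G_\ell$. Passing to compatible covers of $U$ and $Z$ affects neither the hypothesis nor the conclusion. So we may assume that $G_{\ell_0}$ has connected Zariski closure and, by Proposition \ref{plus}, that $\ol H_\ell=\ol H_\ell^+$ for $\ell\gg0$.

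Now $H_{\ell_0}$ and $G_{\ell_0}$ have the same Zariski closure, hence the same invariants in each $V_{\ell_0}^{a,b}$. Corollary \ref{lfun}(a), applied to $Z$ and to $U$, gives
\begin{equation}\label{inv}
(V_\ell^{a,b})^{H_\ell}=(V_\ell^{a,b})^{G_\ell}\qquad\text{for all }\ell,a,b.
\end{equation}
By Chevalley's theorem, the Zariski closure of $H_\ell$ is the stabilizer of a line in a direct sum of spaces $V_\ell^{a,b}$. By semisimplicity there is an $H_\ell$-equivariant projector onto this line, and by \eqref{inv} it is $G_\ell$-equivariant. So $G_\ell$ lies in the Zariski closure of $H_\ell$. By Corollary \ref{derived}(b), the index $[G_\ell:H_\ell]$ is finite for every $\ell$.

For $\ell\gg0$, Proposition \ref{lift} and \eqref{inv} show that every $\ol H_\ell$-invariant in $W_m(\Ff_\ell)$ lifts to a $G_\ell$-invariant. Hence $[G_\ell:H_\ell]\le m$ by Proposition \ref{index}.

The preimages of the groups $H_\ell$ in $G$ are therefore open of bounded index. By Lemma \ref{bertini}(b) only finitely many of them are distinct, so their intersection $G\cap\prod_\ell H_\ell$ is open in $G$. By Proposition \ref{indep}, $H$ is open in this intersection.
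\end{proof}

We return to the morphism $\XX\to S$ of the introduction.

\begin{thm}\label{arith}
If $s\in S^\gen(\rho_{\ell_0})$ for one prime $\ell_0\ne p$, then $\rho_s(\Gal(k(s)))$ is open in $\rho(\pi_1(S))$.
\end{thm}

\begin{proof}
Spread out $\XX\to S$ over an affine neighbourhood of $s$. This gives a smooth proper morphism $Y_0\to U_0$, where $U_0$ is smooth, connected and affine over $\Ff_p$ with function field $k(S)$. Let $Z_0$ be a smooth affine dense open subscheme of the closure of $s$ in $U_0$. Its function field is $k(s)$, which is infinite, so $\dim Z_0>0$. The fundamental group of a normal connected scheme is a quotient of the Galois group of its function field. Hence, for suitable base points,
$$\rho(\pi_1(S))=\rho(\pi_1(U_0))\quad\text{and}\quad\rho_s(\Gal(k(s)))=\rho(\pi_1(Z_0)).$$
Extending the fields of constants of $Z_0$ and $U_0$ to $\Ff$ gives a morphism $Z\to U$ of $\Ff$-varieties. Passing to derived groups in $\uG(\rho_{\ell_0,s})=\uG(\rho_{\ell_0})$ yields the hypothesis of Theorem \ref{geom}, by Corollary \ref{derived}(a). So $\rho(\pi_1(Z))$ has finite index in $\rho(\pi_1(U))$. The image of $\pi_1(Z_0)$ in $\pi_1(U_0)/\pi_1(U)$ also has finite index, because the field of constants of $Z_0$ is finite. Thus the closed subgroup $\rho(\pi_1(Z_0))$ has finite index in $\rho(\pi_1(U_0))$, and it is open.
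\end{proof}

\begin{coro}\label{last}
The set $S^\gen(\rho_\ell)$ does not depend on $\ell$.
\end{coro}

\begin{proof}
Let $s\in S^\gen(\rho_{\ell_0})$. By Theorem \ref{arith}, the image of $\rho_{\ell,s}$ has finite index in that of $\rho_\ell$ for every $\ell$. So their Zariski closures have the same identity component.
\end{proof}

Together with Lemma \ref{dense}, this proves all parts of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{bgp} Gebhard B\"ockle, Wojciech Gajda and Sebastian Petersen. Independence of $\ell$-adic representations of geometric Galois groups. J. Reine Angew. Math. 736, 69--93 (2018).

\bibitem{var} Gebhard B\"ockle, Wojciech Gajda and Sebastian Petersen. A variational open image theorem in positive characteristic. J. Th\'eor. Nombres Bordeaux 30 (2018). arXiv:1701.04747.

\bibitem{bgp2} Gebhard B\"ockle, Wojciech Gajda and Sebastian Petersen. On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields. arXiv:1901.03654.

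\bibitem{borel} Armand Borel. Linear algebraic groups. Second edition, Springer (1991).

\bibitem{bourbaki} Nicolas Bourbaki. Groupes et alg\`ebres de Lie, Chapitres 7 et 8. Hermann (1975).

\bibitem{cad} Anna Cadoret. An open adelic image theorem for motivic representations over function fields. Math. Res. Lett. 26 (2019).

\bibitem{cht} Anna Cadoret, Chun-Yin Hui and Akio Tamagawa. Geometric monodromy -- semisimplicity and maximality. Ann. of Math. 186, 205--236 (2017). arXiv:1702.07017.

\bibitem{ct} Anna Cadoret and Akio Tamagawa. On the geometric image of $\Ff_\ell$-linear representations of \'etale fundamental groups. Int. Math. Res. Not. (2019).

\bibitem{weil2} Pierre Deligne. La conjecture de Weil II. Publ. Math. IHES 52, 137--252 (1980).

\bibitem{fj} Michael Fried and Moshe Jarden. Field arithmetic. Third edition, Springer (2008).

\bibitem{gabber} Ofer Gabber. Sur la torsion dans la cohomologie $\ell$-adique d'une vari\'et\'e. C. R. Acad. Sci. Paris S\'er. I 297, 179--182 (1983).

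\bibitem{sga1} Alexander Grothendieck. Rev\^etements \'etales et groupe fondamental (SGA 1). Lecture Notes in Math. 224, Springer (1971).

\bibitem{hp} Ehud Hrushovski and Anand Pillay. Definable subgroups of algebraic groups over finite fields. J. Reine Angew. Math. 462, 69--92 (1995).

\bibitem{dj} Aise Johan de Jong. Smoothness, semi-stability and alterations. Publ. Math. IHES 83, 51--93 (1996).

\bibitem{jou} Jean-Pierre Jouanolou. Th\'eor\`emes de Bertini et applications. Progr. Math. 42, Birkh\"auser (1983).

\bibitem{larsen} Michael Larsen. Exponential generation and largeness for compact $p$-adic Lie groups. Algebra Number Theory 4, 1029--1038 (2010).

\bibitem{lp} Michael Larsen and Richard Pink. Abelian varieties, $\ell$-adic representations, and $\ell$-independence. Math. Ann. 302, 561--579 (1995).

\bibitem{nori} Madhav Nori. On subgroups of $\GL_n(\Ff_p)$. Invent. Math. 88, 257--275 (1987).

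\bibitem{raynaud} Michel Raynaud. Caract\'eristique d'Euler--Poincar\'e d'un faisceau et cohomologie des vari\'et\'es ab\'eliennes. S\'eminaire Bourbaki, expos\'e 286 (1965).

\bibitem{serre-cft} Jean-Pierre Serre. Groupes alg\'ebriques et corps de classes. Hermann (1959).

\bibitem{serre-ab} Jean-Pierre Serre. Abelian $\ell$-adic representations and elliptic curves. Benjamin (1968).

\bibitem{serre-mw} Jean-Pierre Serre. Lectures on the Mordell--Weil theorem. Vieweg (1989).

\bibitem{serre-ind} Jean-Pierre Serre. Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques. Comment. Math. Helv. 88, 541--554 (2013). arXiv:1006.2442.

\end{thebibliography}
\end{document}
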